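\documentclass[preprint]{cimento}

\title{Collider Data and the Full Range of Allowed Pre-BBN Histories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\PACSes{
\PACSit{95.35.+d}{Dark matter}
\PACSit{98.80.Cq}{Particle-theory and field-theory models of the early Universe}
}

\begin{document}

\maketitle

\begin{abstract}
Once colliders have measured the mass and annihilation rate of a dark matter particle, its relic density becomes a probe of the Universe before nucleosynthesis. This inverse problem has so far been treated in cosmological models with a few parameters. We consider instead a dark component whose density, pressure and entropy release are free functions of time, subject to energy conservation, the second law and an energy condition. We derive a necessary and sufficient condition for an expansion history to give the observed abundance, and bound the relic density over all histories below a given one. For $s$-wave annihilation the bounds are optimal, and cosmological stasis dilutes an overabundant relic with the smallest possible peak energy fraction. In a typical example this fraction lies between 34\% and 36\%, whereas a single sudden decay needs more than 92\%.
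\end{abstract}

\section{Introduction}

A stable neutral particle discovered at the LHC or at a future lepton collider would come with a prediction for its relic density \cite{relic}. The prediction depends on the expansion rate and on the entropy production before Big-Bang nucleosynthesis (BBN) \cite{expansion,reheating}, so that comparing it with the observed value $\Omega h^2\simeq0.12$ \cite{planck} tests both. Arbey and Mahmoudi \cite{AM} described the two effects by independent power laws in temperature, and constrained each in the absence of the other for a supersymmetric benchmark. Drees, Iminniyaz and Kakizaki \cite{drees} used a quadratic ansatz for the modification of the expansion rate, and expected that varying two cosmological quantities together would accommodate almost any cross section. Later studies treat energy and entropy consistently, for scalar fields \cite{AEMR}, for a fluid with constant equation of state and decay width \cite{arias}, and for power-law reheating \cite{bernal}. Non-standard histories are now included in public codes \cite{micromegas}. Since these analyses fix the functional form of the history, a region which they exclude may be allowed by another form. An optimization over entropy histories has been carried out for baryogenesis \cite{mandel}, at fixed temperature and reaction histories, but we know of no such treatment of freeze-out.

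Here we remove the functional ansatz and let energy and entropy vary together. For any cross section, we find the exact set of relic densities compatible with a given expansion history. We then bound the relic density when only an upper limit on the dark density is known, when the total entropy production is known, and when the dark density is unrestricted. Finally we determine the smallest departure from radiation domination that collider data would imply. The results follow from the Boltzmann equation without the freeze-out approximation. The tool is the classical comparison principle for differential equations, applied with a different time variable for each bound.

\section{Relic density calculation}

The radiation bath has temperature $T$, energy density $\rho_r(T)$, entropy density $s(T)$ and pressure $p_r=Ts-\rho_r$. These quantities increase with $T$, with $d\rho_r=T\,ds$ and $0\le p_r\le\rho_r/3$. The numbers of degrees of freedom may depend on $T$. All other forms of energy make up a dark component with density $\rho_D$ and pressure $p_D$. In terms of the total density $\rho=\rho_r+\rho_D$ and the total enthalpy $W=Ts+\rho_D+p_D$, the background obeys
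\begin{equation}
H^2=\frac{8\pi G}{3}\rho\;,\qquad \frac{d\rho}{dt}=-3HW\;,\qquad \frac{ds}{dt}=-3Hs+\Sigma\;,\label{background}
\end{equation}
where $H=\dot a/a$ and $\Sigma$ is the entropy production rate. The relic has mass $m$, is in kinetic equilibrium with the bath and carries a negligible part of the energy. Its number density satisfies
\begin{equation}
\frac{dn}{dt}=-3Hn-\sigma(T)\left[n^2-n_{eq}^2(T)\right]\;,\label{boltzmann}
\end{equation}
where $\sigma\equiv\langle\sigma v\rangle>0$ may include coannihilations. For $Y=n/s$ this reads
\begin{equation}
\frac{dY}{dt}=-\frac{\Sigma}{s}\,Y-\sigma s\,(Y^2-Y_{eq}^2)\;.\label{Ydot}
\end{equation}

A history starts at a temperature $T_i$ with $n=n_{eq}(T_i)$, stays at $T\le T_i$, and ends after a finite time at a temperature $T_B$ of a few MeV. Subscripts on $s$ refer to the corresponding temperatures. We neglect later annihilations and entropy production, so that the final value $Y_B$ gives
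\begin{equation}
\Omega h^2=2.755\times10^8\,Y_B\,m/\mbox{GeV}\;.
\end{equation}
We call $Y_{obs}$ the observed value of $Y_B$, and $Y_{std}$ its value for $\rho_D=p_D=0$. A history is {\it admissible} if
\begin{equation}
\rho_D\ge0\;,\qquad p_D\ge w\rho_D\;,\qquad \Sigma\ge0\;,\label{admissible}
\end{equation}
where $w$ is a fixed number between $-1$ and $0$. The choice $w=0$ forbids negative pressure, while $w=-1$ imposes only the null energy condition. Apart from this, the time dependence is only required to be piecewise smooth. We also allow finitely many sudden decays, in which $T$ jumps upwards at fixed $a$, $\rho$ and $n$. The temperature need not be monotonic, and may fall below $T_B$ before the end.

The comparison principle will be used in the following form. Let $F(t,y)$ be a quadratic polynomial in $y$ with bounded coefficients, and let $\dot y\le F(t,y)$ and $\dot z\ge F(t,z)$. Then $d(z-y)/dt\ge L(t)(z-y)$ with $L$ bounded, so that $z\ge y$ holds at all times if it holds initially. For a time variable which decreases, such as $\rho$, the two differential inequalities are reversed.

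An expansion history is specified by a {\it profile} $\bar\rho(T)\ge0$ for the dark density, with expansion rate $\bar H^2=8\pi G(\rho_r+\bar\rho)/3$. We take $\bar\rho$ continuous, piecewise smooth and vanishing as $T\to0$, and define
\begin{equation}
\bar W=Ts+(1+w)\bar\rho\;,\qquad \epsilon(T)=\frac{1}{\bar W}\left[s\frac{d\bar\rho}{ds}-(1+w)\bar\rho\right]\;.\label{eps}
\end{equation}
All profiles are assumed to satisfy, for $T\le T_i$,
\begin{equation}
0\le\epsilon\le\frac{d\ln Y_{eq}}{d\ln s}\;.\label{cold}
\end{equation}
We will see that no admissible history can follow a profile violating the first inequality. The second one states that the relic is cold. For instance, the power law of Ref.~\cite{AM}, $\bar\rho=\kappa_\rho\,\rho_r(T_B)(T/T_B)^{n_\rho}$, gives $\epsilon=(n_\rho-3)\bar\rho/(4\rho_r+3\bar\rho)$ for $w=0$ and constant degrees of freedom. With $Y_{eq}\propto x^{3/2}e^{-x}$ and $x=m/T$, Eq.~(\ref{cold}) then holds for any $\kappa_\rho\ge0$ if $n_\rho\ge3$ and $m/T_i\ge n_\rho-3/2$.

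Consider a history which follows the profile, $\rho_D=\bar\rho(T)$. Since $s\,d\rho/ds=(1+\epsilon)\bar W$, Eq.~(\ref{background}) gives
\begin{equation}
\frac{ds}{dt}=-\frac{3\bar Hs}{1+\eta}\;,\qquad \Sigma=3\bar Hs\,\frac{\eta}{1+\eta}\;,\qquad 1+\eta\equiv(1+\epsilon)\frac{\bar W}{W}\;.\label{eta}
\end{equation}
The second law is equivalent to $\eta\ge0$, and the condition on the pressure, $W\ge\bar W$, to $\eta\le\epsilon$. Conversely, any piecewise smooth $\eta(T)$ between $0$ and $\epsilon$ fixes $W$, hence $p_D$, and defines an admissible history. The dark density therefore limits the entropy production. From Eqs.~(\ref{Ydot}) and (\ref{eta}) we obtain
\begin{equation}
\frac{dY}{ds}=\eta\,\frac{Y}{s}+(1+\eta)\frac{\sigma}{3\bar H}\,(Y^2-Y_{eq}^2)\;.\label{master}
\end{equation}
Let $Y_+(T)$ and $Y_-(T)$ be the solutions for $\eta=0$ and $\eta=\epsilon$ respectively, both equal to $Y_{eq}$ at $T_i$.

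By Eq.~(\ref{cold}), $dY_{eq}/ds$ is at least the right-hand side of Eq.~(\ref{master}) evaluated at $Y=Y_{eq}$. The comparison principle gives $Y\ge Y_{eq}$ for every $\eta$, and in particular $Y_\pm$ are non-decreasing functions of $T$. For $Y\ge Y_{eq}$ the right-hand side increases with $\eta$, so that a second comparison yields
\begin{equation}
Y_-(T_B)\le Y_B\le Y_+(T_B)\;.\label{range}
\end{equation}
The choices $\eta=u\epsilon$ with $0\le u\le1$ fill this interval by continuity. Hence, {\it for any cross section, an admissible history following the profile can give the observed abundance if and only if $Y_{obs}$ lies in the interval (\ref{range}).} Two integrations of the Boltzmann equation thus cover all equations of state and all decay laws.

\section{Relic density constraints}

We now turn to histories which do not follow a known profile. Suppose first that only an upper limit is given,
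\begin{equation}
0\le\rho_D\le\bar\rho(T)\;.\label{envelope}
\end{equation}
For the upper bound on $Y_B$, set $z(t)=Y_+(T(t))$. Using $dY_+/ds\ge0$, $\Sigma\ge0$ and $H\le\bar H$, we have
\begin{equation}
\frac{dz}{dt}=(\Sigma-3Hs)\frac{dY_+}{ds}\ge-3\bar Hs\frac{dY_+}{ds}=-\sigma s\,(z^2-Y_{eq}^2)\;.
\end{equation}
By Eq.~(\ref{Ydot}), $Y$ satisfies the opposite inequality. A sudden decay lowers $Y$ and does not lower $z$. Therefore $Y\le z$ throughout, and $Y_B\le Y_+(T_B)$.

For the lower bound we use $\rho$ as the time variable. It is continuous, it decreases strictly because $W\ge Ts>0$, and it determines $H$ in the same way for every history. Equation~(\ref{boltzmann}) becomes
\begin{equation}
\frac{dn}{d\rho}=\frac{n}{W}+\frac{\sigma(T)}{W}\,\frac{n^2-n_{eq}^2(T)}{3H}\;.\label{rhoclock}
\end{equation}
Define $\bar T(\rho)$ by $\rho_r(\bar T)+\bar\rho(\bar T)=\rho$. The left-hand side increases with $\bar T$, so that Eq.~(\ref{envelope}) implies $T\ge\bar T$. Moreover
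\begin{equation}
W\ge W_0(T,\rho)\equiv(1+w)\rho+p_r(T)-w\rho_r(T)\ge W_0(\bar T,\rho)=\bar W(\bar T)\;,\label{enthalpy}
\end{equation}
where the first step is $p_D\ge w\rho_D$ and the second uses $w\le0$. The temperature dependence of the cross section enters through
\begin{equation}
C=\sup\;\frac{\sigma(T)}{\sigma(\bar T)}\,\frac{\bar W(\bar T)}{W_0(T,\rho)}\;\ge1\;.\label{C}
\end{equation}
The supremum is over $\rho_r(T_B)\le\rho\le\rho_i\equiv\rho_r(T_i)+\bar\rho(T_i)$, and over $\bar T\le T\le T_i$ with $\rho_r(T)\le\rho$. By Eq.~(\ref{enthalpy}), $C=1$ whenever $\sigma$ does not increase with $T$, which includes $s$-wave annihilation.

The function $n_-(\rho)=s(\bar T)Y_-(\bar T)$ solves Eq.~(\ref{rhoclock}) with $T=\bar T$ and $W=\bar W$. It satisfies $n_-\ge n_{eq}(\bar T)$ and increases with $\rho$. Let $y=n_-/C$. Since $n_{eq}(T)\ge n_{eq}(\bar T)$, we have $y^2-n_{eq}^2(T)\le[n_-^2-n_{eq}^2(\bar T)]/C^2$, and the last expression is non-negative. Equations~(\ref{enthalpy}) and (\ref{C}) then give
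\begin{equation}
\frac{y}{W}+\frac{\sigma(T)}{W}\,\frac{y^2-n_{eq}^2(T)}{3H}\le\frac1C\left[\frac{n_-}{\bar W}+\frac{\sigma(\bar T)}{\bar W}\,\frac{n_-^2-n_{eq}^2(\bar T)}{3H}\right]=\frac{dy}{d\rho}\;.
\end{equation}
The history starts at some $\rho\le\rho_i$, where $n=n_{eq}(T_i)=n_-(\rho_i)\ge y$. Hence $n\ge y$ at all later times. It ends at some $\rho\ge\rho_r(T_B)$, where consequently $n\ge n_-(\rho_r(T_B))/C$. Introducing $T_e$ and $Y_{min}$ through
\begin{equation}
\rho_r(T_e)+\bar\rho(T_e)=\rho_r(T_B)\;,\qquad Y_{min}=\frac{s_e}{s_B}\,Y_-(T_e)\;,\label{Ymin}
\end{equation}
we conclude that every admissible history obeying Eq.~(\ref{envelope}) satisfies
\begin{equation}
Y_{min}/C\le Y_B\le Y_+(T_B)\;.\label{main}
\end{equation}
The lower bound did not use the sign of $\Sigma$. It also holds in the presence of non-thermal production of the relic, which only adds a negative term to Eq.~(\ref{rhoclock}).

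Every value between $Y_{min}$ and $Y_+(T_B)$ is attained. Those above $Y_-(T_B)$ were obtained in the previous section. For the others, follow the profile with $p_D=w\rho_D$ down to a temperature $T_*$ between $T_e$ and $T_B$, and return to $T_B$ by a sudden decay. Enough energy is available by the definition of $T_e$. The result, $s(T_*)Y_-(T_*)/s_B$, runs continuously from $Y_{min}$ to $Y_-(T_B)$. Thus, {\it for $C=1$, Eq.~(\ref{main}) is the exact range of the relic abundance over all admissible histories below the profile.} For $C>1$ the upper end remains exact, and the lower end is known within the factor $C$.

Suppose next that the profile is a lower limit, $\rho_D\ge\bar\rho(T)$ before the final instant, and that $sa^3$ grows by a total factor $D$. We assume here that $\sigma/\bar H$ does not increase with $T$, as is the case for $s$- and $p$-wave annihilation with the power laws above. The convenient time variable is now $\tilde s=s_i(a_i/a)^3$, with associated temperature $\tilde T$. The second law gives $\tilde T\le T$. The quantity $\tilde Y=n/\tilde s$ is continuous and obeys
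\begin{equation}
\frac{d\tilde Y}{d\tilde s}=\frac{\sigma(T)}{3H}\left[\tilde Y^2-\frac{n_{eq}^2(T)}{\tilde s^2}\right]\;.
\end{equation}
We have $n_{eq}(T)/\tilde s\ge Y_{eq}(\tilde T)$ and $\sigma(T)/H\le\sigma(\tilde T)/\bar H(\tilde T)$. Since $Y_+\ge Y_{eq}$, the right-hand side evaluated at $Y_+(\tilde T)$ is at most $dY_+(\tilde T)/d\tilde s$. Hence $\tilde Y\ge Y_+(\tilde T)$. At the end $\tilde s=s_B/D$ and $\tilde Y=DY_B$, so that
\begin{equation}
D\,Y_B\ge Y_+\big|_{s=s_B/D}\ge Y_+(T\to0)\;.\label{entropy}
\end{equation}
The first inequality is an equality for adiabatic evolution along the profile ended by one sudden decay. In other words, {\it the usual estimate, the adiabatic abundance divided by $D$, is a lower bound whatever the timing of the entropy release.}

Finally, we drop the profile altogether and require only $p_D\le\rho_D$ in addition to Eq.~(\ref{admissible}). Then $W\le2\rho$ and $d\ln H/d\ln a\ge-3$. Choose $T_1$ between $T_B$ and $T_i$, and suppose that $\sigma\ge\sigma_1>0$ for $T\le T_1$. Let $\gamma^2$ be the supremum of $\sigma_1\sigma\,n_{eq}^2/H_r^2$ over $T\le T_1$, where $H_r(T)\le H$ is the standard expansion rate. The number $\gamma$ is exponentially small if $T_1$ is below the standard freeze-out temperature. Let $N$ be the number of e-folds since the last time at which $T=T_1$. By Eq.~(\ref{boltzmann}), $\zeta=\sigma_1n/H$ satisfies
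\begin{equation}
\frac{d\zeta}{dN}\le\gamma^2-\zeta^2\;.
\end{equation}
The function $\gamma\coth\gamma N$ solves the corresponding equation and diverges as $N\to0$. Therefore $\zeta\le\gamma\coth\gamma N\le\gamma+1/N$, for any initial abundance. The second law requires $3N\ge\ln(s_1/s_B)$ at the end, and we obtain
\begin{equation}
Y_B\le\frac{H_B}{\sigma_1s_B}\left[\frac{3}{\ln(s_1/s_B)}+\gamma\right]\;,\label{absolute}
\end{equation}
where the final expansion rate $H_B$ is limited by BBN. The abundance known for kination \cite{kination} has the same leading logarithmic form. Equation~(\ref{absolute}) shows that no sequence of stiff phases and reheating episodes can do better at this order. If it lies below $Y_{obs}$, thermal production of the particle cannot account for the dark matter in any such cosmology.

\section{Inverse Problem}

Let $m$ and $\sigma(T)$ now be known from particle physics. There are three possible outcomes.

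The first is $Y_{std}=Y_{obs}$, as for the benchmark of Ref.~\cite{AM}. The standard history obeys Eq.~(\ref{envelope}) for every profile, so that $Y_{std}$ lies in the interval (\ref{main}). For $C=1$, each point of this interval is attained by a history which follows the profile down to $T_B$. Consequently, {\it for $C=1$ every profile, however large, can be hidden exactly by an admissible entropy release.} Upper limits on $\kappa_\rho$ obtained at constant entropy then do not extend to the general case. They are restored by any independent limit $D\le D_{max}$, because Eq.~(\ref{entropy}) excludes all profiles whose adiabatic abundance exceeds $D_{max}Y_{obs}$.

For the other two outcomes, we measure the departure from the standard model by the peak value of $\rho_D/\rho$. The condition $\rho_D/\rho\le f$ is Eq.~(\ref{envelope}) with $\bar\rho=f\rho_r/(1-f)$. With $w_r=p_r/\rho_r$, we find $\bar H=H_r/\sqrt{1-f}$ and
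\begin{equation}
\epsilon=\frac{f(w_r-w)}{1+(1-f)w_r+fw}\le\epsilon_f\equiv\frac{f(1-3w)}{4-f(1-3w)}\;.\label{epsf}
\end{equation}
The inequality holds because $\partial\epsilon/\partial w_r$ has the sign of $1+w$, and $w_r\le1/3$.

If $Y_{std}<Y_{obs}$, let $\xi<1$ be the factor by which $\sigma$ has to be multiplied for the standard calculation to give $Y_{obs}$. Since $Y_+$ is the standard solution for the cross section $\sigma\sqrt{1-f}$, Eq.~(\ref{main}) requires
\begin{equation}
f\ge1-\xi^2\;.\label{under}
\end{equation}
Equality holds for adiabatic evolution at constant fraction. To respect BBN, this profile can be replaced below some $T_c$ by a steeper one. By Eq.~(\ref{master}), this increases $1/Y_B$ by at most $\int_{s_B}^{s_c}\sigma\,ds/(3H_r)$, which vanishes as $T_c\to T_B$. The bound (\ref{under}) is therefore optimal.

If $Y_{std}>Y_{obs}$, as is common for bino-like neutralinos, the relevant history is the one which gives $Y_{min}$. It keeps $\rho_D/\rho=f$ and $p_D=w\rho_D$ through a continuous energy transfer, and ends with $\rho_D=0$. For $w=0$ such an era is the cosmological stasis of Dienes {\it et al.} \cite{stasis}, who showed that it arises as an attractor for towers of decaying states. Equation~(\ref{main}) excludes every $f$ for which $Y_{min}(f)>CY_{obs}$. On the other hand $Y_{min}(f)$ is continuous and $Y_{min}(0)=Y_{std}$, so that $Y_{min}(f)\le Y_{obs}$ guarantees a solution with fraction at most $f$. Hence, {\it for $C=1$ the smallest peak fraction compatible with the data is the smallest root $f_{min}$ of $Y_{min}(f)=Y_{obs}$, and it is reached by stasis.}

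Little is lost for $p$-wave annihilation. Take $\sigma=\sigma_s+\sigma_pT$ with non-negative coefficients, $w=0$ and constant degrees of freedom, and let $\theta^4=\rho_r(T)/\rho$, which lies between $1-f$ and $1$. Then $\sigma(T)/\sigma(\bar T)\le T/\bar T$ and $W_0=\rho\,(3+\theta^4)/3$. Since $\theta/(3+\theta^4)$ increases for $\theta\le1$,
\begin{equation}
C\le\frac{4-f}{4(1-f)^{1/4}}\;,
\end{equation}
which is below $1.02$ for $f\le0.36$.

The constraint on $f$ can be made explicit. Let $\mu=(1+\epsilon_f)\sqrt{1-f}$. Equations~(\ref{master}) and (\ref{epsf}) give $-d(s^{\epsilon_f}/Y_-)/ds\le\mu\,s^{\epsilon_f}\sigma/(3H_r)$. We integrate from $T_e$ to any $T_1$ between $T_e$ and $T_i$, and use $Y_-(T_1)\ge Y_{eq}(T_1)$. Together with Eq.~(\ref{main}), this gives the necessary condition
\begin{equation}
\frac{1}{Y_{obs}}\le C\,\frac{s_B}{s_e}\left(\frac{s_1}{s_e}\right)^{\epsilon_f}\left[\frac{1}{Y_{eq}(T_1)}+\mu\int_{s_e}^{s_1}\left(\frac{s}{s_1}\right)^{\epsilon_f}\frac{\sigma\,ds}{3H_r}\right]\;,\label{explicit}
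\end{equation}
valid for any cross section and with the actual equation of state of the bath.

A two-sided formula is available for a constant number $g$ of degrees of freedom, $\sigma=\sigma_0x^{-k}$ with $k\ge0$, and $Y_{eq}=\alpha\,x^{3/2}e^{-x}$. We set
\begin{equation}
\lambda=\sqrt{\frac{\pi g}{45G}}\;m\sigma_0\;,\qquad \delta=3\epsilon_f\;,\qquad \nu=1+k+\delta\;,
\end{equation}
and define $x_F$ by $\mu\lambda\alpha\,x_F^{-1/2-k}e^{-x_F}=1$. We assume $x_i\le x_F<x_e$ and $b\equiv\nu/x_F\le1/6$. For $\eta=\epsilon$, Eq.~(\ref{master}) takes the form
\begin{equation}
\frac{dZ}{d\tau}=Z_{eq}^2-Z^2\;,\qquad Z=x^\delta Y_-\;,\qquad \tau=\mu\lambda\int_{x_F}^{x}\frac{dx'}{x'^{\,1+\nu}}\;,
\end{equation}
with $Z_{eq}=x^\delta Y_{eq}$. Let $Z_*=\nu x_F^\nu/(\mu\lambda)$ and $q=(x_F/x_e)^\nu$. Then $\tau(x_e)=(1-q)/Z_*$, and at $x_F$ we have $d\tau/dx=1/Z_{eq}=b/Z_*$. From $d(1/Z)/d\tau\le1$ and $Z(x_F)\ge Z_{eq}(x_F)$ we get $1/Z(x_e)\le(1+b)/Z_*$. In the other direction, completing the square gives
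\begin{equation}
\frac{d(\tau^2Z)}{d\tau}=1-(1-\tau Z)^2+\tau^2Z_{eq}^2\le1+\tau^2Z_{eq}^2\;.\label{square}
\end{equation}
For $x\ge x_F$ we have $\tau\le b\,(x-x_F)/Z_*$ and
\begin{equation}
Z_{eq}^2\frac{d\tau}{dx}=\frac{Z_*}{b}\left(\frac{x}{x_F}\right)^{1+\delta-k}e^{-2(x-x_F)}\le\frac{Z_*}{b}\,e^{-(2-b)(x-x_F)}\;.
\end{equation}
It follows that $\int\tau^2Z_{eq}^2\,d\tau\le2b/[(2-b)^3Z_*]\le b/(3Z_*)$, and Eq.~(\ref{square}) yields $\tau^2Z\le(1+b/3)/Z_*$ at $x_e$. Inserting both bounds in Eq.~(\ref{Ymin}), with $x_e=x_B(1-f)^{-1/4}$, we obtain
\begin{equation}
\frac{Y_*}{1+b}\le Y_{min}\le\frac{1+b/3}{(1-q)^2}\,Y_*\;,\qquad Y_*=(1-f)^{(3+\delta)/4}\,\frac{\nu\,x_F^{1+k}}{\mu\lambda}\left(\frac{x_F}{x_B}\right)^{\delta}\;.\label{closed}
\end{equation}
For $f=0$, $Y_*$ has the familiar freeze-out form, whose asymptotics were studied in Ref.~\cite{bender}. The last factor is the dilution in a power-law background, as in Ref.~\cite{bernal}. What Eqs.~(\ref{main}) and (\ref{closed}) add is a rigorous error, and a bound on all other histories with the same peak fraction.

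As an example, we take $m=100$ GeV, $k=0$, $\sigma_0=2\times10^{-10}$ GeV$^{-2}$, two spin states, $g=90$ and $T_B=5$ MeV. With $G^{-1/2}=1.22\times10^{19}$ GeV, this gives $\lambda=6.116\times10^{11}$ and $\alpha=3.217\times10^{-3}$. Table~\ref{tab} lists the values of the closed expressions (\ref{closed}).

\begin{table}[!t]
\caption{Bounds from Eq.~(\ref{closed}) on the smallest relic density over all admissible histories with $\rho_D/\rho\le f$, for the example in the text.\label{tab}}
\begin{center}
\begin{tabular}{cccccc}
\hline
$w$ & $f$ & $\delta$ & $x_F$ & lower bound on $\Omega h^2$ & upper bound on $\Omega h^2$\\
\hline
any & 0 & 0 & 19.90 & 0.85 & 0.92\\
0 & 0.34 & 0.2787 & 19.79 & 0.1247 & 0.1358\\
0 & 0.36 & 0.2967 & 19.78 & 0.1095 & 0.1194\\
$-1$ & 0.09 & 0.2967 & 19.95 & 0.1242 & 0.1353\\
$-1$ & 0.10 & 0.3333 & 19.96 & 0.0975 & 0.1065\\
\hline
\end{tabular}
\end{center}
\end{table}

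The standard relic density is too large by a factor of about 7.5. Requiring $\Omega h^2=0.12$ leads to
\begin{equation}
0.34<f_{min}<0.36\quad(w=0)\;,\qquad\qquad 0.09<f_{min}<0.10\quad(w=-1)\;.
\end{equation}
In this example, the collider measurement would show that a dark component once carried more than 9\% of the energy of the Universe, and more than 34\% if its pressure was never negative. It would not show that this component ever dominated. By contrast, if all the entropy comes from one sudden decay, then $D\le(1-f)^{-3/4}$. Equation~(\ref{entropy}) with $\bar\rho=0$ requires $D>7$, and hence $f>0.92$. That scenario thus needs $\rho_D/\rho_r>12$, while $\rho_D/\rho_r<0.57$ is sufficient.

\section{Conclusion}

We have treated the cosmological inverse problem for a thermal relic without assuming a form for the equation of state or the decay law of the dark component. Equation~(\ref{range}) decides whether a given expansion history is compatible with the data, and Eqs.~(\ref{main}), (\ref{entropy}) and (\ref{absolute}) hold for entire classes of histories. For $s$-wave annihilation, agreement with the standard calculation places no upper limit on the dark density unless the entropy production is bounded independently, while disagreement places an optimal lower limit on its peak fraction. For cross sections which grow with temperature, the smallest relic density is determined only within the factor $C$. The derivations assume general relativity, a non-negative dark density and kinetic equilibrium, and so do not cover effective densities which stand for modified gravity. Under these assumptions, a collider measurement of the dark matter properties would constrain the pre-BBN era without the choice of a cosmological model.

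\end{document}
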